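\documentclass[final,1p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Almost periodic solutions of evolution systems with state-dependent impulses:
a proof by one comparison estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of the theorem of Hakl, Pinto, Tkachenko and Trofimchuk on the
almost periodic solution of a semilinear parabolic equation whose impulse moments depend
on the state. Existence, uniqueness and almost periodicity all follow from one estimate
for the distance between two trajectories with nearby impulses.
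\end{abstract}

\begin{keyword}
Wexler almost periodicity; parabolic equation; state-dependent impulses; exponential dichotomy
\end{keyword}

\end{frontmatter}

\section{Introduction}
\noindent
The notion of almost periodicity suited to functions with jumps goes back to Halanay and
Wexler \cite{HW}. For impulses at prescribed moments the resulting theory is well developed,
both for ordinary differential equations \cite{SP} and in Banach spaces \cite{Tr}. When the
moments depend on the state, two neighbouring solutions jump at different times and are far
apart in the uniform norm. In finite dimensions one can reduce such a system to a system with
fixed moments; see \cite{AP} and, for a recent version, \cite{Ak}. That reduction integrates
the equation backwards in time, which a parabolic equation does not allow.

Hakl, Pinto, Tkachenko and Trofimchuk \cite{HPTT} considered the parabolic system
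\begin{eqnarray}
& & \frac{dx}{dt}+(A+A_1(t))x=f(t,x),\quad t\ne\tau_j(x), \label{eq}\\[1mm]
& & x(t+0)-x(t)=g_j(x(t)),\quad t=\tau_j(x(t)),\ j\in\Z, \label{imp}
\end{eqnarray}
with a sectorial operator $A$ in a Banach space $X$. They proved that it has a unique almost
periodic solution in a given ball if the linear part is exponentially dichotomous, the
nonlinearities have a small Lipschitz constant, and there is no beating
\cite[Theorem 8]{HPTT}. Their proof first harmonizes almost periods by way of Stepanov
functions, estimates the translates of the Green function, and treats the linear almost
periodic problem. It then obtains a contraction from an induction over Picard iterates,
bounds in higher fractional power spaces, and a smoothing theorem for the time derivative.
Tkachenko \cite{Tk} studies more general systems, with a linear term in the impulses, and
also relies on harmonized almost periods and on the translates of the Green function.
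Diffusive Lotka--Volterra systems are treated in \cite{DT}. We know of no earlier proof of
the theorem simpler than the original one.

In this note all the steps just listed are replaced by Theorem \ref{cmp}, which compares two
trajectories whose moments, jumps and right-hand sides differ by at most $\delta$. Its proof
uses a weight $w$ that, up to a constant, dominates its own convolution with a majorant of
the Green function, so that the nonlinear term is absorbed in one line. The theorem is then
applied to three pairs of functions. Two solutions with frozen impulses give the contraction.
A solution and a small translate of it give the regularity in time. A solution and its
translate by an almost period give almost periodicity. The outcome is Theorem \ref{main},
which has the hypotheses of \cite[Theorem 8]{HPTT} and asserts uniqueness among all
solutions in the ball, almost periodic or not. We quote only Bochner's criterion and basic
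facts on sectorial equations from \cite{H}.

Several ingredients are borrowed. The freezing of the impulses and the map $S$ below are due
to Rogovchenko and Trofimchuk \cite{RT} and are taken here from \cite{HPTT}, except that we
let $S$ act on all sequences in the ball. Comparing a bounded solution with its translates is
a classical device \cite{Fink}. Theorem \ref{cmp} is in the spirit of Lipschitz shadowing
under a dichotomy (see \cite{DO} and its references), and weights with $k*k\le Ck$ are
familiar in harmonic analysis \cite{Fei}.

\section{Definitions and auxiliary results}
\subsection{Almost periodic sequences and functions}
\noindent
A subset of $\R$ is relatively dense if it meets every interval of some fixed length. A
continuous map $\phi$ from $\R$ or $\Z$ to a Banach space is (Bohr) almost periodic if, for
each $\varepsilon>0$, the shifts $r$ with $\sup_t|\phi(t+r)-\phi(t)|\le\varepsilon$ form a
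relatively dense set. By Bochner's criterion \cite[Chapter 1]{LZ}, the translates of such a
map form a totally bounded set in the supremum norm.

We call a function piecewise continuous if it is left-continuous, has right limits, and has
a locally finite set of discontinuities. Let $a>0$, and let $\{t_j\}$ be an increasing
sequence such that $\{t_j-aj\}$ is almost periodic. A bounded function $u$ with possible
jumps at the points $t_j$ is \emph{W-almost periodic} (almost periodic in the sense of
Wexler) if it has one modulus of continuity for all the intervals $(t_{j-1},t_j)$ and if, for
each $\varepsilon>0$, there is a relatively dense set of $r$ such that
$|u(t+r)-u(t)|<\varepsilon$ whenever $\inf_j|t-t_j|\ge\varepsilon$.

\subsection{The semilinear system and the absence of beating}
\noindent
Fix $0\le\alpha<1$ and $\rho>0$. The following hypotheses are those of \cite{HPTT}, and they
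are assumed from now on. (The restriction $\alpha<1$ is implicit there: without it the
constant $K$ in (\ref{K}) is infinite.)

\smallskip\noindent
{\bf (H1)} $A$ is sectorial in $(X,|\cdot|)$ and $\inf\mathrm{Re}\,\sigma(A)>0$. We write
$X^\gamma=D(A^\gamma)$, $|x|_\gamma=|A^\gamma x|$ and
$B=\{x\in X^\alpha:|x|_\alpha\le\rho\}$.

\smallskip\noindent
{\bf (H2)} $A_1:\R\to L(X^\alpha,X)$ is Lipschitz and almost periodic.

\smallskip\noindent
{\bf (H3)} $\tau_j(x)=aj+c_j(x)$ with $a>0$, and $c_j:B\to\R$ is almost periodic in $j$,
uniformly on $B$. For some $\theta>0$ and all $j$, we have
$\inf_B\tau_{j+1}-\sup_B\tau_j\ge\theta$.

\smallskip\noindent
{\bf (H4)} $g_j:B\to X^\alpha$ is almost periodic in $j$, uniformly on $B$, and
$g_j(B)\subset X^1$.

\smallskip\noindent
{\bf (H5)} $f:\R\times B\to X$ is almost periodic in $t$, uniformly on $B$.

\smallskip\noindent
{\bf (H6)} For all $x,z\in B$, $t,s\in\R$ and $j\in\Z$,
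\begin{gather*}
|f(t,x)-f(t,z)|+|g_j(x)-g_j(z)|_\alpha+|\tau_j(x)-\tau_j(z)|\le N_1|x-z|_\alpha,\\
|f(t,x)-f(s,x)|\le H_1|t-s|,\quad |f(t,0)|\le M_0,\quad |g_j(0)|_1\le M_0,\quad
|g_j(x)|_1\le g_*.
\end{gather*}

Put $F(t,x)=f(t,x)-A_1(t)x$, so that (\ref{eq}) reads $x'+Ax=F(t,x)$. On $\R\times B$ the
function $F$ is Lipschitz, with the constant $H=H_1+\rho\,\mathrm{Lip}\,A_1$ in the variable
$t$. We call $n\in\Z$ an \emph{$\varepsilon$-period of the system} if, for all $t$, $j$ and
$x\in B$,
\begin{equation}\label{per}
|F(t+an,x)-F(t,x)|\le\varepsilon,\quad |c_{j+n}(x)-c_j(x)|\le\varepsilon,\quad
|g_{j+n}(x)-g_j(x)|_\alpha\le\varepsilon.
\end{equation}
These integers are relatively dense for each $\varepsilon>0$. Indeed, by Bochner's criterion
the triples $D_m=(F(\cdot+am,\cdot),c_{\cdot+m},g_{\cdot+m})$, $m\in\Z$, have a finite
$\varepsilon$-net $D_{m_1},\dots,D_{m_l}$ in the supremum norm. As
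$\|D_{m-m_i}-D_0\|=\|D_m-D_{m_i}\|$, for every $m$ one of the numbers $m-m_i$ satisfies
(\ref{per}).

\begin{definition}
Let $\Gamma_j=\{(\tau_j(x),x):x\in B\}$. A solution of (\ref{eq}), (\ref{imp}) in $B$ is a
piecewise continuous function with values in $B\subset X^\alpha$ whose graph meets
$\bigcup_j\Gamma_j$ at a locally finite set of moments, which satisfies (\ref{imp}) at these
moments, and which is a classical solution of (\ref{eq}) between them. There is no beating
if each trajectory in $\R\times B$ meets each $\Gamma_j$ at most once, that is, it does not
return to $\Gamma_j$ after receiving the impulse there.
\end{definition}

We also use mild solutions. A function $x$, continuous in $X^\alpha$ on an interval, is a
mild solution of $x'+Ax=h(t)$ if $x(t)=e^{-A(t-s)}x(s)+\int_s^te^{-A(t-r)}h(r)\,dr$ for
$s<t$ in that interval. Any further terms of an equation are counted as part of $h$.
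Classical solutions are mild. Since $F$ is Lipschitz, a mild solution of (\ref{eq}) on an
open interval with values in the interior of $B$ is classical \cite[Lemma 3.3.2]{H}.

\subsection{The linear system and its Green function}
\noindent
The equation
\begin{equation}\label{lin}
x'+(A+A_1(t))x=0
\end{equation}
has evolution operators $U(t,s)$, $t\ge s$, strongly continuous in $X$ and in $X^\alpha$.
With a continuous right-hand side $h$, its mild solutions are given by
$x(t)=U(t,s)x(s)+\int_s^tU(t,r)h(r)\,dr$. See \cite[Theorems 7.1.3 and 7.1.4]{H}; the
formula passes from H\"older continuous to continuous $h$ by uniform approximation.

We assume that (\ref{lin}) has an \emph{exponential dichotomy} with exponent $\beta>0$. This
means that there are projections $P(t)$ such that $U(t,s)P(s)=P(t)U(t,s)$, the operator
$U(t,s)$ maps the range of $P(s)$ isomorphically onto the range of $P(t)$, with inverse
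denoted by $U(s,t)$, and the Green function
$$
G(t,s)=U(t,s)(I-P(s))\quad (t>s),\qquad G(t,s)=-U(t,s)P(s)\quad (t\le s)
$$
is $O(e^{-\beta|t-s|})$ in $L(X^\alpha)$. Let $\psi(t)=1+t^{-\alpha}$ for $t>0$ and
$\psi(t)=1$ for $t\le0$. By \cite[Lemma 7.6.2]{H} and the embedding $X^1\subset X^\alpha$,
the operators $G(t,s)$ act on $X$ and, for some $M_1$,
\begin{equation}\label{G}
|G(t,s)x|_\alpha\le M_1e^{-\beta|t-s|}\min\{\psi(t-s)|x|,\ |x|_\alpha,\ |x|_1\},
\end{equation}
where a norm that is not defined counts as $+\infty$. That $M_1$ also serves for $|x|_1$ is
a normalization used tacitly in \cite{HPTT}; see Example \ref{ex}. As in that paper, set
\begin{equation}\label{K}
K=K_1+K_2,\qquad K_1=M_1\int_\R\psi(s)e^{-\beta|s|}\,ds,\qquad
K_2=\frac{2M_1}{1-e^{-\beta\theta}}.
\end{equation}
Note that $\sum_jM_1e^{-\beta|t-t_j|}\le K_2$ if $t_{j+1}-t_j\ge\theta$ for all $j$. Below,
$C$ denotes various constants that depend only on $A$, $A_1$, $\alpha$, $\beta$, $M_1$,
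$\rho$, $\theta$, $H_1$ and $g_*$, and in particular not on $N_1$.

The first lemma is the standard representation of bounded solutions.

\begin{lemma}\label{green}
Let $h:\R\to X$ be bounded and piecewise continuous, let $\{t_j\}$ be a finite or infinite
sequence with $\inf_j(t_{j+1}-t_j)>0$, and let $\{p_j\}$ be bounded in $X^\alpha$. Then the
problem
$$
x'+(A+A_1(t))x=h(t),\quad t\ne t_j,\qquad x(t_j+0)-x(t_j)=p_j,
$$
has exactly one bounded piecewise continuous mild solution $x:\R\to X^\alpha$, namely
\begin{equation}\label{rep}
x(t)=\int_\R G(t,r)h(r)\,dr+\sum_jG(t,t_j)p_j.
\end{equation}
\end{lemma}
\begin{proof}
The function (\ref{rep}) is bounded by (\ref{G}). For $s<t$, the operator
$G(t,r)-U(t,s)G(s,r)$ equals $U(t,r)$ if $s\le r<t$ and vanishes otherwise. Hence
$$
x(t)=U(t,s)x(s)+\int_s^tU(t,r)h(r)\,dr+\sum_{s\le t_j<t}U(t,t_j)p_j,
$$
so $x$ solves the problem. The difference $z$ of two bounded solutions solves (\ref{lin})
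without jumps, and therefore $z(t)=G(t,t-T)z(t-T)-G(t,t+T)z(t+T)\to0$ as $T\to+\infty$.
\hfill$\square$
\end{proof}

We shall majorize $G$ by the integrable kernel
$$
k(t)=\frac{\psi(t)}{1+t^2},
$$
which increases on $(-\infty,0]$ and decreases on $(0,\infty)$. By (\ref{G}),
$|G(t,s)x|_\alpha\le Ck(t-s)|x|$. We give up the exponential decay in exchange for part (i)
of the next lemma.

\begin{lemma}\label{ker}
{\rm (i)} $k*k\le Ck$.

{\rm (ii)} If $|q|_1\le g_*$ and $J=(s,s']$, then
$|G(t,s)q-G(t,s')q|_\alpha\le C(\one_J+k*\one_J)(t)$ for all $t\in\R$.
\end{lemma}
\begin{proof}
(i) Of the numbers $s$ and $t-s$, the larger is at least $t/2$ and the smaller is at most
$t/2$. Using the larger when $t>0$ and the smaller when $t\le0$, we get
$k(s)k(t-s)\le k(t/2)\,(k(s)+k(t-s))$. Integrate in $s$ and note that $k(t/2)\le8k(t)$.

(ii) The function $x=\one_Jq$ has the jumps $q$ at $s$ and $-q$ at $s'$. Elsewhere it solves
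the equation of Lemma \ref{green} with $h(t)=\one_J(t)(A+A_1(t))q$. Thus (\ref{rep}) gives
$$
G(t,s)q-G(t,s')q=\one_J(t)q-\int_JG(t,r)(A+A_1(r))q\,dr,
$$
and both $|q|_\alpha$ and $|(A+A_1(r))q|$ are at most $C$.
\hfill$\square$
\end{proof}

\section{Almost periodic solutions of the parabolic equation with state-dependent impulses}
\noindent
We begin with functions whose impulses are prescribed. An \emph{approximate trajectory} is a
piecewise continuous mild solution $v:\R\to B$ of a problem
$$
v'+Av=F(t,v)+e(t),\quad t\ne s_j,\qquad v(s_j+0)-v(s_j)=q_j,\quad j\in\Z,
$$
in which the \emph{moments} satisfy $s_{j+1}-s_j\ge\theta$, the \emph{jumps} satisfy
$|q_j|_1\le g_*$, and the \emph{defect} $e:\R\to X$ is bounded and piecewise continuous. This
class is invariant under translations: $v(\cdot+h)$ has the moments $s_j-h$, the same jumps,
and the defect
\begin{equation}\label{shift}
e(t+h)+F(t+h,v(t+h))-F(t,v(t+h)).
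\end{equation}

\begin{thm}\label{cmp}
There are constants $N_0,C_0>0$, depending on the same data as $C$, such that the following
holds when $N_1\le N_0$. Let $u$ be an approximate trajectory with moments $t_i$, jumps $p_i$
and zero defect, and let $v$ be one with moments $s_i$, jumps $q_i$ and defect $e$. Suppose
that $\delta>0$ and
$$
|t_i-s_i|\le\delta,\qquad |p_i-q_i|_\alpha\le\delta,\qquad |e(r)|\le\delta\qquad
(i\in\Z,\ r\in\R).
$$
If $t\in(t_{j-1},t_j]$, $s\in(s_{j-1},s_j]$ and $|t-s|\le\delta$, then
\begin{eqnarray}
& & |u(t)-v(s)|_\alpha\le C_0\delta^{1-\alpha}, \label{hol}\\
& & |u(t)-v(s)|_\alpha\le C_0\delta\quad\mbox{if, moreover, } t=t_j. \label{lip}
\end{eqnarray}
\end{thm}
\begin{proof}
By (\ref{shift}), we may replace $v$ by $v(\cdot+s-t)$ and $\delta$ by $(2+H)\delta$, and so
assume that $s=t$. Since $|u-v|_\alpha\le2\rho$, we may also assume that
$\delta\le\min\{1,\theta/2\}$. Put
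$$
J_i=(\min\{t_i,s_i\},\max\{t_i,s_i\}],\qquad \chi=\sum_i\one_{J_i},\qquad
w=\delta+\chi+k*\chi,\qquad \varphi=|u-v|_\alpha.
$$
By Lemma \ref{green}, for every $r\in\R$,
\begin{align*}
u(r)-v(r)={}&\int_\R G(r,\xi)\bigl(f(\xi,u(\xi))-f(\xi,v(\xi))-e(\xi)\bigr)\,d\xi\\
&+\sum_iG(r,t_i)(p_i-q_i)+\sum_i\bigl(G(r,t_i)-G(r,s_i)\bigr)q_i.
\end{align*}
In $X^\alpha$, the integral is bounded by $CN_1\,k*\varphi+K_1\delta$ and the first sum by
$K_2\delta$. The second sum is bounded by $C(\chi+k*\chi)$, by Lemma \ref{ker}(ii). Thus
$$
\varphi\le CN_1\,k*\varphi+Cw.
$$
Lemma \ref{ker}(i) gives $k*w\le Cw$. Hence the number $\Lambda=\sup\varphi/w$, which is
finite because $w\ge\delta$, satisfies $\Lambda\le CN_1\Lambda+C$. With this last constant
$C$, take $N_0=1/(2C)$. Then $\varphi\le2Cw$ on $\R$.

It remains to evaluate $w$ at $t$. The intervals $J_i$ with $i\ge j$ lie to the right of $t$,
at distance at least $(i-j)\theta$. Those with $i\le j-1$ lie to the left of $t$, at distance
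at least $(j-1-i)\theta$. None contains $t$, and each has length at most $\delta$. By the
monotonicity of $k$,
$$
w(t)\le\delta+\delta\sum_{m\in\Z}k(m\theta)+\int_{J_{j-1}}k(t-r)\,dr,
$$
and the series converges. The integral is at most $\int_0^\delta k\le C\delta^{1-\alpha}$,
which proves (\ref{hol}). If $t=t_j$, then $t-r\ge\theta-\delta\ge\theta/2$ on $J_{j-1}$, so
the integral is at most $\delta k(\theta/2)$. This proves (\ref{lip}).
\hfill$\square$
\end{proof}

We can now prove the theorem of Hakl, Pinto, Tkachenko and Trofimchuk.

\begin{thm}\label{main}
Assume {\bf (H1)}--{\bf (H6)}. Suppose that there is no beating, that (\ref{lin}) has an
exponential dichotomy, and that $KM_0<\rho$. If $N_1>0$ is so small that
$$
N_1\le N_0,\qquad C_0N_1\le1/2,\qquad K(M_0+N_1\rho)<\rho,
$$
then system (\ref{eq}), (\ref{imp}) has exactly one solution $u:\R\to B$, and this solution
is W-almost periodic in $X^\alpha$.
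\end{thm}
\begin{proof}
\emph{Step 1: frozen impulses.} Give $B^{\Z}$ the complete metric
$\|y-z\|=\sup_j|y_j-z_j|_\alpha$. For $y\in B^{\Z}$, consider the operator
$$
(Tu)(t)=\int_\R G(t,r)f(r,u(r))\,dr+\sum_jG(t,\tau_j(y_j))g_j(y_j)
$$
on the piecewise continuous functions $u:\R\to B$ with jumps only at the points
$\tau_j(y_j)$, with the uniform metric. Splitting off $f(r,0)$ and $g_j(0)$ and using
(\ref{G}), we get $|Tu|_\alpha\le K(M_0+N_1\rho)<\rho$. Also, $T$ has Lipschitz constant
$K_1N_1<1$. By Lemma \ref{green}, its fixed point $u_y$ is the only approximate trajectory
with moments $\tau_j(y_j)$, jumps $g_j(y_j)$ and zero defect. It stays in the interior of
$B$, so it solves (\ref{eq}) classically between its moments.

Define $S:B^{\Z}\to B^{\Z}$ by $(Sy)_j=u_y(\tau_j(y_j))$. For $y\ne z$, estimate (\ref{lip})
applied to $u_y$ and $u_z$, with $\delta=N_1\|y-z\|$, $t=\tau_j(y_j)$ and $s=\tau_j(z_j)$,
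gives
$$
\|Sy-Sz\|\le C_0N_1\|y-z\|\le\tfrac12\|y-z\|.
$$
Let $y$ be the unique fixed point of $S$, and write $u=u_y$ and $t_j=\tau_j(y_j)$. Then
$u(t_j)=y_j$.

\smallskip
\emph{Step 2: existence and uniqueness.} The graph of $u$ meets $\Gamma_j$ at $t_j$, and
(\ref{imp}) holds there. We must check that there is no other meeting. Suppose that
$s=\tau_j(u(s))<t_j$. Then $s>t_{j-1}$ by {\bf (H3)}, and (\ref{lip}) with $v=u$ and
$\delta=t_j-s$ gives the contradiction
$$
\delta=\tau_j(u(t_j))-\tau_j(u(s))\le N_1C_0\delta\le\delta/2.
$$
So the graph first reaches $\Gamma_j$ at $t_j$. It receives the impulse (\ref{imp}) and then
follows (\ref{eq}) until $t_{j+1}>\sup_B\tau_j$. As there is no beating, it does not return
to $\Gamma_j$. Hence $u$ solves (\ref{eq}), (\ref{imp}).

Now let $v:\R\to B$ be any solution. If its graph missed $\Gamma_j$, then by {\bf (H3)} the
function $t-\tau_j(v(t))$ would be continuous and without zeros on
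$[\inf_B\tau_j,\sup_B\tau_j]$. This is impossible, since it is nonpositive at the left end
and nonnegative at the right end. So the graph meets each $\Gamma_j$ at exactly one point
$(\tau_j(z_j),z_j)$. By Step 1, $v=u_z$. Then $Sz=z$, so $z=y$ and $v=u$.

\smallskip
\emph{Step 3: almost periodicity.} Estimate (\ref{hol}) with $v=u$ and $\delta=|t-s|$ shows
that $|u(t)-u(s)|_\alpha\le C_0|t-s|^{1-\alpha}$ on every interval $(t_{j-1},t_j]$. This is
the required modulus of continuity.

Let $n$ be an $\varepsilon$-period of the system and put $v=u(\cdot+an)$. This approximate
trajectory has the moments $s_j=t_{j+n}-an=aj+c_{j+n}(y_{j+n})$, the jumps
$g_{j+n}(y_{j+n})$ and, by (\ref{shift}), a defect of norm at most $\varepsilon$. By
(\ref{per}) and {\bf (H6)}, Theorem \ref{cmp} applies to $u$ and $v$ with
$$
\delta=\varepsilon+N_1\eta,\qquad \eta=\sup_j|y_{j+n}-y_j|_\alpha\le2\rho.
$$
Since $u(t_j)=y_j$ and $v(s_j)=y_{j+n}$, estimate (\ref{lip}) gives $\eta\le C_0\delta$.
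Hence $\delta\le\varepsilon+\delta/2$, that is, $\delta\le2\varepsilon$. In particular
$|t_{j+n}-an-t_j|\le2\varepsilon$ for all $j$. If $\inf_j|t-t_j|>2\varepsilon$, then
$t\in(t_{j-1},t_j]\cap(s_{j-1},s_j]$ for some $j$, and (\ref{hol}) with $s=t$ gives
$$
|u(t+an)-u(t)|_\alpha\le C_0(2\varepsilon)^{1-\alpha}.
$$
The $\varepsilon$-periods are relatively dense for every $\varepsilon>0$. Therefore
$\{t_j-aj\}$ is almost periodic and $u$ is W-almost periodic.
\hfill$\square$
\end{proof}

\begin{example}\label{ex}
The normalization of $M_1$ in (\ref{G}) is automatic if $|x|_\alpha\le|x|_1$ on $X^1$. In
general the statement itself requires it, whatever the proof. Take $X=\R$, $\alpha=0$,
$A=\lambda>0$, $A_1=1-\lambda$, $f=0$, $\tau_j=j$ and $g_j=1/\lambda$, so that $M_0=1$. The
first two bounds in (\ref{G}) hold with $M_1=\beta=1$, and these values give a number $K$
independent of $\lambda$. Yet for any fixed $\rho>K$ and $\lambda<1/(2\rho)$, each jump
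exceeds the diameter of $B$, so no solution stays in $B$.
\end{example}

\end{document}
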